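\documentclass[11pt, reqno, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\hat}{\widehat}

\begin{document}
\title{Disorder chaos in the Edwards--Anderson model\\ up to the Nishimori point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee proved that in the Edwards--Anderson model with centered Gaussian couplings on a box of side $L$, a perturbation of size $p\gg 1/L$ makes the ground state nearly orthogonal to the original one. His theorem needs a symmetric coupling law and a boundary condition that is independent of the couplings, and it gives a polynomial bound. We remove both hypotheses and make the bound exponential. On every finite graph, the correlation between the original and perturbed systems is bounded by a power, proportional to $p$, of a correlation on the Nishimori line. On $\Z^d$, this gives chaos at all temperatures, including zero, whenever the mean coupling is below the Nishimori point. Above that point the same statement is false. For fixed $p$, a macroscopic overlap is exponentially unlikely in the volume, simultaneously for all near-ground states, and hence for all boundary conditions. The threshold $1/L$ is retained wherever the Nishimori correlations decay exponentially. Finally, for centered couplings and $d\ge 4$, we prove chaos at $p=L^{-a}$ for every $a<d/3$, provided that the perturbation includes a mean field term of negligible relative variance.
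\end{abstract}

\section{Introduction}
The Edwards--Anderson (EA) model \cite{ea} is the Ising model on a lattice with independent random couplings of both signs. Fisher and Huse \cite{fh} and Bray and Moore \cite{bm} predicted that its ground state is chaotic: a small change of the couplings should randomize the relative orientations of distant spins. Chatterjee \cite{chatterjee} proved this for centered Gaussian couplings. For a box of side $L$ in $\Z^d$ with free or periodic boundary, his main theorem bounds the second moment of the site overlap after a perturbation of size $p$ by $C(pL)^{-d}$.

That proof depends on an exact symmetry. If the coupling law is symmetric, then all low degree terms in the Hermite expansion of a product of two distant spins vanish. This fails as soon as the couplings have a nonzero mean, however small. Chaos is expected to survive such a bias, although it must disappear once the bias produces ferromagnetic order.

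This paper determines the largest bias that can be allowed in a chaos theorem valid at all temperatures. It is the Nishimori point. We also strengthen the conclusion, in ways that are new already for centered couplings: the bounds are exponential, and they apply to all configurations of nearly minimal energy at once.

We do not lower the threshold $1/L$ for the two perturbations studied in \cite{chatterjee}. Our last result goes polynomially below it when $d\ge4$, but it needs an extra, much weaker, long range term in the perturbation.

The results are stated in the next few subsections, which are followed by a discussion of the method and of earlier work. Section~\ref{proofsec} contains the proofs.

\subsection{The model}
Let $G=(V,E)$ be a finite connected simple graph, let $B\subsetneq V$ be a possibly empty boundary, and put $V^\circ:=V\setminus B$. The couplings $J=(J_e)_{e\in E}$ are i.i.d.\ Gaussian with mean $\mu\ge0$ and variance one, and
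\[
H_J(\sigma):=-\sum_{\{i,j\}\in E}J_{ij}\sigma_i\sigma_j,\qquad \sigma\in\{-1,1\}^V.
\]
Given $\gamma\in\{-1,1\}^B$ and $\beta\in[0,\infty)$, the Gibbs measure gives weight proportional to $e^{-\beta H_J(\sigma)}$ to each $\sigma$ that equals $\gamma$ on $B$. For $\beta=\infty$ it is uniform on the minimizers, which are called ground states. We write $\avg{\cdot}$ for Gibbs averages and $\sigma_A:=\prod_{i\in A}\sigma_i$.

For $p\in(0,1)$, there are two kinds of perturbed environment $J^p$. In the first,
\[
J^p_e:=\mu+(1-p)(J_e-\mu)+\sqrt{2p-p^2}\,Z_e,
\]
where the $Z_e$ are independent standard Gaussians. In the second, each coupling is independently resampled with probability $p$. \emph{All results hold for both kinds.}

Given $(J,J^p)$, let $\sigma$ and $\sigma'$ be independent samples from the Gibbs measures of $J$ and $J^p$. Unless we say otherwise, their inverse temperatures $\beta,\beta'\in[0,\infty]$ and boundary conditions $\gamma,\gamma'$ are arbitrary and deterministic, and no constant depends on them. The site overlap is
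\[
R:=\frac1{|V^\circ|}\sum_{i\in V^\circ}\tau_i,\qquad\text{where }\tau_i:=\sigma_i\sigma_i'.
\]
The symbols $\pp$ and $\ee$ refer to all of the randomness. The setting of \cite{chatterjee} is $\mu=0$, $\beta=\beta'=\infty$ and $\gamma=\gamma'$.

\subsection{Comparison with the Nishimori line}
The model with mean coupling $\nu$ is on the \emph{Nishimori line} \cite{nishimori} when $\beta=\nu$. For $A\subseteq V^\circ$, let
\[
\Phi_\nu(A):=\ee\avg{\sigma_A}\quad\text{in the model with mean $\nu$, $\beta=\nu$ and $\gamma\equiv1$.}
\]
This number is nonnegative, by \eqref{nish} below. Also let $\pi(\nu):=\ee\tanh^2(\nu^2+\nu Z)$, where $Z$ is a standard Gaussian. Our basic result, proved in Section~\ref{mainpf}, makes no assumption on the graph.

\begin{thm}\label{mainthm}
For $0\le\mu<\nu$ there is $c\in(0,1]$, depending only on $\mu$ and $\nu$, such that for all $A\subseteq V^\circ$ and $p\in(0,1)$,
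\[
|\ee(\sigma_A\sigma'_A)|\le \Phi_\nu(A)^{cp}.
\]
Moreover, $\Phi_\nu(A)$ is at most the probability that in bond percolation on $G$ with parameter $\pi(\nu)$, every cluster disjoint from $B$ contains an even number of points of $A$.
\end{thm}

The second assertion is the information-percolation bound of \cite{ab,pw}, included because it makes the first one explicit. For example, suppose that $G$ has maximum degree $k$ and that $k\pi(\mu)<1$. Choose $\nu>\mu$ with $k\pi(\nu)<1$. Counting open paths gives
\[
|\ee(\tau_i\tau_j)|\le 2\exp\bigl(-c'p\min\{\dist(i,j),\,\dist(i,B)+\dist(j,B)\}\bigr)
\]
with $c'=c'(k,\mu)>0$. Up to constants, this is the estimate that is summed over $i$ and $j$ to prove \cite[Theorem 1]{chatterjee}. So that theorem extends from $\mu=0$ to all such $\mu$. On the lattice, we can reach the optimal range.

\subsection{Chaos up to the Nishimori point}
Let $V=\{1,\ldots,L\}^d$ with $d\ge1$ and $L\ge3$. The boundary is free or periodic (so that $B=\emptyset$), or fixed (so that $B$ consists of the vertices with a coordinate equal to $1$ or $L$).

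For $r\geq 1$, let $\vartheta_r(\nu)$ be the value of $\Phi_\nu(\{0\})$ in the box $\{-r,\ldots,r\}^d$ with fixed boundary, and put $\vartheta_0:=1$. We will see that $\vartheta_r(\nu)$ is nonincreasing in $r$ and nondecreasing in $\nu$. Define
\begin{align*}
\mu_N&:=\sup\{\nu\ge0:\vartheta_r(\nu)\to0\text{ as }r\to\infty\},\\
\mu_{\exp}&:=\sup\{\nu\ge0:\vartheta_r(\nu)\to0\text{ exponentially fast in }r\}.
\end{align*}
The number $\mu_N$ is the \emph{Nishimori point}, where ferromagnetic order sets in along the Nishimori line. Below the bond percolation threshold $p_c(\Z^d)$, the probability of a connection to distance $r$ decays exponentially \cite{aizenmanbarsky,menshikov}. Hence Theorem~\ref{mainthm} gives
\[
0<\sup\{\nu:\pi(\nu)<p_c(\Z^d)\}\le\mu_{\exp}\le\mu_N.
\]
For $d=2$ this explicit lower bound is about $0.92$, while simulations give $\mu_N\approx1.02$ \cite{php}. The next theorem and its corollary are proved in Section~\ref{boxpf}.

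\begin{thm}\label{boxthm}
Let $\mu<\nu$ and let $c$ be as in Theorem~\ref{mainthm}. For every integer $1\le r\le L/8$ and every $t>0$,
\[
\pp\biggl(|R|\ge\vartheta_r(\nu)^{cp}+\frac{2dr}{L}+t\biggr)\le2\exp\biggl(-\frac{t^2}{2}\Bigl(\frac{L}{4r}\Bigr)^d\biggr).
\]
\end{thm}

\begin{cor}\label{boxcor}
Take any $\ep>0$.
\begin{enumerate}
\item[\textup{(a)}] If $\mu<\mu_N$, then for each $p$ there is $a=a(d,\mu,\ep,p)>0$ such that
\[
\pp(|R|\ge\ep)\le2e^{-aL^d}.
\]
\item[\textup{(b)}] If $\mu<\mu_{\exp}$, there are $a=a(d,\mu,\ep)>0$ and $C=C(d,\mu)$ such that for all $p$,
\[
\pp(|R|\ge\ep)\le2e^{-a(pL)^d},\qquad
\ee(R^2)\le\begin{cases}C(pL)^{-d}&\text{(free or periodic)},\\ C(pL)^{-\min\{d,2\}}&\text{(fixed)}.\end{cases}
\]
\item[\textup{(c)}] If $\mu>\mu_N$, $\beta=\beta'=\mu$, and the boundary is fixed with $\gamma=\gamma'\equiv1$, then $\ee(R)\ge\inf_r\vartheta_r(\mu)^2>0$ for all $L$ and $p$.
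\end{enumerate}
\end{cor}

The second moment bounds in (b), at $\mu=0$ and zero temperature, are \cite[Corollary~1]{chatterjee}. They give a tail bound that is polynomial in $pL$, whereas the first bound in (b) is exponential in $(pL)^d$. For the second kind of perturbation the order $L^d$ in (a) is optimal, because no coupling changes with probability $(1-p)^{|E|}$. By (c), the number $\mu_N$ in (a) cannot be replaced by a larger one.

\subsection{Near-ground states and arbitrary boundary conditions}
Chaos of the exact ground state leaves open the possibility that some low energy configuration for $J$ resembles some low energy configuration for $J^p$. The next theorem, proved in Section~\ref{nearpf}, excludes this. Call $\sigma$ an \emph{$\eta$-ground state} of $J$ if $H_J(\sigma)\le\min H_J+\eta L^d$.

\begin{thm}\label{nearthm}
Consider the box with free or periodic boundary. Let $\mu<\mu_N$, $p\in(0,1)$ and $\ep>0$. There are $\eta,a>0$ such that for all large $L$, the following holds with probability at least $1-e^{-aL^d}$. Every $\eta$-ground state $\sigma$ of $J$ and every $\eta$-ground state $\sigma'$ of $J^p$ satisfy
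\[
\Bigl|\sum_{i\in V}\sigma_i\sigma_i'\Bigr|<\ep L^d.
\]
If $\mu<\mu_{\exp}$, one can take $\eta=\eta_0\,p^{2d}$ with $\eta_0=\eta_0(d,\mu,\ep)>0$.
\end{thm}

The exponential bounds also let us choose the boundary conditions after seeing both environments. Recall that a configuration on $\Z^d$ is a ground state if no finite set of spin flips lowers its energy.

\begin{cor}\label{allcor}
\begin{enumerate}
\item[\textup{(a)}] For the box with fixed boundary, let $R^{\gamma,\gamma'}$ be the overlap between the ground state of $J$ under $\gamma$ and that of $J^p$ under $\gamma'$. Then $\max_{\gamma,\gamma'}|R^{\gamma,\gamma'}|\to0$ in probability as $L\to\infty$, if either $\mu<\mu_N$ and $p$ is fixed, or $\mu<\mu_{\exp}$ and $pL^{1/d}\to\infty$.
\item[\textup{(b)}] Let $\mu<\mu_N$, fix $p$, and define $J$ and $J^p$ on all of $\Z^d$. Almost surely, for every ground state $\sigma$ of $J$ and every ground state $\sigma'$ of $J^p$,
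\[
\lim_{n\to\infty}\frac1{(2n+1)^d}\sum_{|i|_\infty\le n}\sigma_i\sigma_i'=0.
\]
\end{enumerate}
\end{cor}

Part (b) needs no information about the number of ground states or about how they are selected.

\subsection{Below the inverse system size}
Now let $\mu=0$ and $B=\emptyset$, and let $G$ be any connected graph with $N\ge2$ vertices and maximum degree $k$. For $\kappa>0$, consider the perturbed Hamiltonian
\begin{equation}\label{mixed}
H_{J^p}(\sigma)-\frac{\kappa}{N}\sum_{x,y\in V}g_{xy}\sigma_x\sigma_y,
\end{equation}
where the $g_{xy}$ are standard Gaussians, independent of each other and of everything else. The added term has variance $\kappa^2$ at each $\sigma$. The following is proved in Section~\ref{mixedpf}.

\begin{thm}\label{mixedthm}
Let $R$ be the overlap between a ground state of $H_J$ and a minimizer of \eqref{mixed}. Then
\[
\ee(R^2)\le\biggl(\frac1N+\frac{2k\sqrt{2\log(2|E|)}}{p\kappa}\biggr)^{1/4}.
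\]
\end{thm}

In a free or periodic box, take $p=L^{-a}$ and $\kappa=L^a\log L$. Then $\ee(R^2)\to0$. The change of the couplings has variance $2p|E|\asymp L^{d-a}$ at each $\sigma$, and $\kappa^2$ is negligible in comparison if $a<d/3$. Thus a perturbation of total variance $L^{2d/3+o(1)}$ produces chaos, whereas the condition $p\gg1/L$ requires variance much larger than $L^{d-1}$. This is a polynomial gain for $d\ge4$. The theorem does not show that the change of the couplings alone would suffice.

\subsection{Proof idea}
We condition on the absolute values of the couplings, which leaves a family of biased signs. Each is written as the product of a slightly more biased sign and an independent sign that is usually $+1$. Given the second factors, Nishimori's gauge argument bounds the mean of any spin product. By Parseval's identity, this bounds a generating function of the Fourier spectrum. So the low degree terms, which vanish in the symmetric case, are now small. Since this works for products of arbitrarily many spins, it yields exponential moments.

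For Theorem~\ref{mixedthm}, the mean field term makes the averaged correlation matrix change very little when one coupling is flipped. By exploring the Fourier support one edge at a time, we show that such a matrix cannot have both low degree and a macroscopic eigenvalue.

\subsection{Related literature and open problems}
Chen, Kim and Sen \cite{cks} extended the theorem of \cite{chatterjee} to all temperatures, to general symmetric couplings and to hypergraphs, and also treated diluted and L\'evy models. Basu Roy Chowdhury and Ganguly \cite{bg} showed that for two vertices at distance $n$ on a lattice line, the spectral sample of their spin product has more than $(1+\ep)n$ edges with high probability. Both papers assume symmetric couplings, and the overlap bounds in \cite{chatterjee,cks} are second moment bounds.

Bounding a disorder-averaged correlation by one on the Nishimori line is an idea of Nishimori \cite{nishimori}. The interpretation of that line as an inference problem is standard; see \cite{ammss} for lattices. Lemma~\ref{convexlmm} is the convexity behind the bound of Abbe and Boix-Adser\`a \cite{ab}; see also Polyanskiy and Wu \cite{pw}. The proof of Lemma~\ref{explorelmm} is modeled on the hybrid argument of quantum query complexity \cite{bbbv}.

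Three questions are not settled here. The main one, suggested by \cite{bm} and discussed in \cite{chatterjee,bg}, is whether chaos occurs at $p=L^{-1-\ep}$ for some $\ep>0$ when $d\ge2$, with no long range term. The second is whether $\mu_{\exp}=\mu_N$, which would give the rates of Corollary~\ref{boxcor}(b) in the whole range. The third is whether, at zero temperature alone, chaos persists somewhat beyond $\mu_N$. The obstruction in Corollary~\ref{boxcor}(c) is at positive temperature.

\section{Proofs}\label{proofsec}

\subsection{Proof of Theorem \ref{mainthm}}\label{mainpf}
Let $\Omega$ be the group of all $\theta\in\{-1,1\}^V$ that equal $1$ on $B$. For $w\in\R^E$, define $w^\theta_{ij}:=\theta_i\theta_jw_{ij}$. Call a function $f$ \emph{$A$-covariant} if $f(w^\theta)=\theta_Af(w)$ for all $\theta\in\Omega$. The substitution $\sigma\mapsto\theta\sigma$ shows that $\avg{\sigma_A}$ is an $A$-covariant function of the couplings, at every temperature and under every boundary condition.

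For $u\in[0,1]^E$, let $\xi_e$ be independent random signs with means $\sqrt{u_e}$, and let $\theta$ be uniform on $\Omega$ and independent of $\xi$. Define
\[
\Gamma_A(u):=\ee\bigl[\ee(\theta_A\mid\xi^\theta)^2\bigr].
\]
To relate this to $\Phi_\nu$, let $K_e$ be i.i.d.\ Gaussian with mean $\nu$ and variance one, independent of $\theta$. By Bayes' rule, the law of $\theta$ given $K^\theta$ is the Gibbs measure with couplings $K^\theta$, $\beta=\nu$ and $\gamma\equiv1$. By covariance, $\ee(\theta_A\mid K^\theta)=\theta_A\avg{\sigma_A}_K$, where $\avg{\cdot}_K$ uses the couplings $K$. Also, given the absolute values of the $K_e$, their signs are independent with means $\tanh(\nu|K_e|)$. Therefore
\begin{equation}\label{nish}
\Phi_\nu(A)=\ee\bigl[\theta_A\ee(\theta_A\mid K^\theta)\bigr]=\ee\bigl[\ee(\theta_A\mid K^\theta)^2\bigr]=\ee\,\Gamma_A(U^\nu),
\end{equation}
where $U^\nu$ has i.i.d.\ coordinates $U^\nu_e:=\tanh^2(\nu K_e)$.

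\begin{lmm}\label{convexlmm}
In each coordinate, $\Gamma_A$ is continuously differentiable, nondecreasing and convex.
\end{lmm}
\begin{proof}
Fix $e=\{i,j\}$ and condition on all coordinates of $\xi^\theta$ except the one at $e$. Let $a$, $b$ and $z$ be the conditional means of $\theta_A$, $\theta_A\theta_i\theta_j$ and $\theta_i\theta_j$. Their joint law has finite support and does not depend on $u_e$. Put $m=\sqrt{u_e}$. The remaining coordinate equals $y\in\{-1,1\}$ with probability $(1+ymz)/2$, and after it is observed the mean of $\theta_A$ becomes
\[
\frac{a+ymb}{1+ymz}=a+\frac{ym(b-az)}{1+ymz}.
\]
The second moment of this quantity is
\[
a^2+\frac{u_e(b-az)^2}{1-u_ez^2}.
\]
If $|z|=1$, then $b=az$ and the last term is read as zero. In every case the expression has the stated properties as a function of $u_e\in[0,1]$.
\end{proof}

The next lemma replaces the exact vanishing of Fourier coefficients in \cite{chatterjee}. Let $\zeta_e$ be independent signs with means $m_e\in[0,1)$, and put $u_e:=m_e^2$. The functions
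\[
\chi_S(\zeta):=\prod_{e\in S}\frac{\zeta_e-m_e}{\sqrt{1-u_e}},\qquad S\subseteq E,
\]
form an orthonormal basis. Write $\hat f(S):=\ee(f\chi_S)$.

\begin{lmm}\label{keylmm}
Let $f:\{-1,1\}^E\to[-1,1]$ be $A$-covariant, let $s\in(0,1)$, and put $v_e:=s+(1-s)u_e$. Then
\[
\sum_{S\subseteq E}s^{|S|}\hat f(S)^2\le\Gamma_A(v).
\]
\end{lmm}
\begin{proof}
Since $v_e>u_e$, we can write $\zeta_e=\xi_e\omega_e$, where all the $\xi_e$ and $\omega_e$ are independent signs, with means $\sqrt{v_e}$ and $m_e/\sqrt{v_e}$ respectively. Then
\[
\ee(\chi_S\mid\omega)=\prod_{e\in S}\frac{\sqrt{v_e}\,\omega_e-m_e}{\sqrt{1-u_e}}.
\]
The factors are independent and centered, with variance $(v_e-u_e)/(1-u_e)=s$. Hence
\[
\ee\bigl[\ee(f(\zeta)\mid\omega)^2\bigr]=\sum_Ss^{|S|}\hat f(S)^2.
\]
Now fix $\omega$. The function $F(\xi):=f(\xi\omega)$ is $A$-covariant and bounded by one. With $\theta$ uniform on $\Omega$ and independent of $\xi$,
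\[
\ee F(\xi)=\ee\bigl[\theta_AF(\xi^\theta)\bigr]=\ee\bigl[\ee(\theta_A\mid\xi^\theta)F(\xi^\theta)\bigr].
\]
By the Cauchy--Schwarz inequality, $(\ee F(\xi))^2\le\Gamma_A(v)$. Averaging over $\omega$ finishes the proof.
\end{proof}

We next show that the passage from $u$ to $v$ costs no more than a small increase of the mean coupling.

\begin{lmm}\label{orderlmm}
For $0\le\mu<\nu$ there is $s\in(0,1/e]$ such that for every nondecreasing convex $\phi\in C^1[0,1]$,
\[
\ee\,\phi\bigl(s+(1-s)U^\mu_e\bigr)\le\ee\,\phi(U^\nu_e).
\]
\end{lmm}
\begin{proof}
For a standard Gaussian $Z$, the variable $|\mu+Z|$ is stochastically increasing in $\mu\ge0$. So is $U^\mu_e$, and we may therefore assume that $\mu>0$. Let $X:=\mu|\mu+Z|$ and $\lambda:=\nu/\mu>1$. Then $U^\mu_e$ has the law of $\tanh^2X$, and $U_e^\nu$ stochastically dominates $\tanh^2(\lambda X)$. Put $v(x):=s+(1-s)\tanh^2x$ and
\[
D(x):=\tanh^2(\lambda x)-v(x)=(1-s)\sech^2x-\sech^2(\lambda x).
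\]
Clearly $D\ge-s$. The ratio $\sech^2(\lambda x)/\sech^2x$ equals one at $x=0$ and is strictly decreasing on $[0,\infty)$. Denote its value at $x=1$ by $1-2q$. If $s\le q$, then $D(x)\ge q\sech^2x$ for $x\ge1$. The function $\phi'(v(x))$ is nonnegative and nondecreasing for $x\ge0$, so convexity gives
\begin{align*}
\ee\bigl[\phi(\tanh^2(\lambda X))-\phi(v(X))\bigr]&\ge\ee\bigl[\phi'(v(X))D(X)\bigr]\\
&\ge\phi'(v(1))\bigl(q\,\ee[1_{\{X\ge1\}}\sech^2X]-s\bigr).
\end{align*}
This is nonnegative if $s$ is small enough, depending only on $\mu$ and $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
On the $L^2$ space of one coupling, the second kind of perturbation acts by the operator $P_2=(1-p)I+p\,\ee$. The first kind acts by an operator $P_1$ with eigenvalue $(1-p)^n$ on the Hermite polynomial of degree $n$ in $J_e-\mu$. Let $Q_0:=(1-p)I+p\,\ee(\,\cdot\mid|J_e|)$. As self-adjoint operators,
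\[
0\le P_1\le P_2\le Q_0.
\]
Tensor products preserve the order between positive semidefinite operators, as one sees by changing one factor at a time. So if $Pf(J):=\ee(f(J^p)\mid J)$ and $Q:=Q_0^{\otimes E}$, then for either kind of perturbation,
\begin{equation}\label{order}
0\le P\le Q\le I.
\end{equation}

Let $f$ be an $A$-covariant function of $J$ with $|f|\le1$. Given the absolute values of the couplings, their signs $\zeta_e$ are independent with means $m_e=\tanh(\mu|J_e|)$. Let $\hat f(S)$ be the coefficients of $f$ as a function of these signs. The operator $Q$ multiplies $\hat f(S)$ by $(1-p)^{|S|}$.

Take $s$ from Lemma~\ref{orderlmm} and put $c:=1/\log(1/s)\le1$, so that $1-p\le s^{cp}$. Since $\ee\sum_S\hat f(S)^2\le1$, \eqref{order} and H\"older's inequality give
\[
\ee(fPf)\le\ee\sum_Ss^{cp|S|}\hat f(S)^2\le\Bigl(\ee\sum_Ss^{|S|}\hat f(S)^2\Bigr)^{cp}.
\]
By Lemma~\ref{keylmm}, the last expectation is at most $\ee\,\Gamma_A(s+(1-s)U^\mu)$. By Lemmas~\ref{convexlmm} and~\ref{orderlmm}, applied to one coordinate at a time, this is at most $\ee\,\Gamma_A(U^\nu)=\Phi_\nu(A)$. Thus
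\[
\ee(fPf)\le\Phi_\nu(A)^{cp}.
\]
Now $\ee(\sigma_A\sigma_A')=\ee(fPf')$, where $f$ and $f'$ are the Gibbs averages of $\sigma_A$ with parameters $(\beta,\gamma)$ and $(\beta',\gamma')$. Both are $A$-covariant. The Cauchy--Schwarz inequality for the positive semidefinite operator $P$ proves the first assertion.

For the second, convexity in each coordinate gives $\ee\,\Gamma_A(U^\nu)\le\ee\,\Gamma_A(w)$, where the $w_e$ are i.i.d.\ Bernoulli with mean $\ee U^\nu_e=\pi(\nu)$. When $u=w$, the observation $\xi^\theta$ reveals $\theta$ on each open cluster that meets $B$, and reveals it up to an independent uniform sign on each other cluster. So $\Gamma_A(w)$ is the indicator of the event in the statement.
\end{proof}

\subsection{Proof of Theorem \ref{boxthm}}\label{boxpf}
By \eqref{nish}, Lemma~\ref{convexlmm} and the stochastic monotonicity of $U^\nu_e$, the function $\Phi_\nu(A)$ is nondecreasing in $\nu$. Also, the second moment $\ee[\ee(\theta_A\mid K^\theta)^2]$ can only increase if we condition in addition on some coordinates of $\theta$. That is, $\Phi_\nu(A)$ is nondecreasing in $B$. In particular, $\vartheta_r(\nu)$ is nonincreasing in $r$.

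In the following lemma, distances are measured on the torus in the periodic case, and $\dist(x,\emptyset)=\infty$.

\begin{lmm}\label{locallmm}
Let $(r_x)_{x\in A}$ be integers with $0\le r_x\le\min\{\dist(x,B),L/4\}$, such that $r_x+r_y\le|x-y|_\infty$ for distinct $x,y\in A$. Then
\[
\Phi_\nu(A)\le\prod_{x\in A}\vartheta_{r_x}(\nu).
\]
\end{lmm}
\begin{proof}
The sets $W_x:=\{z\in V:|z-x|_\infty<r_x\}$ are disjoint from $B$ and from each other, and no edge joins two of them. Moreover, $W_x$ contains no point of $A\setminus\{x\}$. In \eqref{nish}, condition in addition on $\theta$ outside these sets. The conditional law of $\theta$ then factorizes over the $W_x$, and the squared conditional mean of $\theta_A$ becomes $\prod_x\avg{\sigma_x}_{W_x}^2$. Here $\avg{\cdot}_{W_x}$ is the Gibbs average with couplings $K$, $\beta=\nu$, and all spins outside $W_x$ equal to $1$.

The factors depend on disjoint sets of couplings, so they are independent. If $W_x$ is not truncated by a free boundary and has all its lattice neighbors, the corresponding factor has mean $\vartheta_{r_x}(\nu)$, by \eqref{nish}. Otherwise some edges are missing. This amounts to setting $u_e=0$ on those edges, which cannot increase the mean, by Lemma~\ref{convexlmm}.
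\end{proof}

\begin{proof}[Proof of Theorem \ref{boxthm}]
Put $\delta:=\vartheta_r(\nu)^{cp}$ and $n:=(L/4r)^d$. Partition $V_r:=\{r+1,\ldots,L-r\}^d$ into residue classes modulo $2r$. Since $L\ge8r$, each class $U$ has at least $n$ points. Theorem~\ref{mainthm} and Lemma~\ref{locallmm} give $|\ee\tau_A|\le\delta^{|A|}$ for all $A\subseteq U$. So for $h\ge0$,
\begin{align*}
\ee\exp\Bigl(\pm h\sum_{x\in U}\tau_x\Bigr)&=\ee\prod_{x\in U}(\cosh h\pm\tau_x\sinh h)\\
&\le(\cosh h+\delta\sinh h)^{|U|}\le e^{|U|(\delta h+h^2/2)}.
\end{align*}
Let $\bar\tau_U$ be the average of $\tau$ over $U$. Taking $h=\lambda/|U|$ with $\lambda\geq0$, we get
\[
\ee e^{\pm\lambda\bar\tau_U}\le e^{\delta\lambda+\lambda^2/(2n)}.
\]
The average $\bar\tau$ over $V_r$ is a convex combination of the $\bar\tau_U$, so it satisfies the same bound. Choosing $\lambda=nt$ gives $\pp(|\bar\tau|\ge\delta+t)\le2e^{-nt^2/2}$. Finally, $V_r\subseteq V^\circ\subseteq V$ implies
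\[
|R|\le|\bar\tau|+1-\frac{|V_r|}{|V|}\le|\bar\tau|+\frac{2dr}{L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{boxcor}]
For (a), take $\nu\in(\mu,\mu_N)$ and $r\geq1$ with $\vartheta_r(\nu)^{cp}\le\ep/3$. If $L/r\ge\max\{8,6d/\ep\}$, then Theorem~\ref{boxthm} with $t=\ep/3$ gives
\begin{equation}\label{tail}
\pp(|R|\ge\ep)\le2e^{-a_0(L/r)^d}
\end{equation}
for some $a_0=a_0(d,\ep)>0$. After decreasing $a_0$, the right side is at least one for all other $L$. This proves (a).

For (b), take $\nu\in(\mu,\mu_{\exp})$. Since $cp\le1$, we have $\vartheta_r(\nu)^{cp}\le C_1e^{-c_1pr}$ for all $r\ge0$, where $C_1$ and $c_1$ depend only on $d$ and $\mu$. So \eqref{tail} holds with some $r\le C(d,\mu,\ep)/p$, which is the first claim.

Next, for distinct $x,y\in V^\circ$, let $r:=\lfloor|x-y|_\infty/2\rfloor$. Apply Theorem~\ref{mainthm} and Lemma~\ref{locallmm} with $r_x=\min\{r,\dist(x,B)\}$ and $r_y=\min\{r,\dist(y,B)\}$. This gives
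\[
|\ee(\tau_x\tau_y)|\le C_1^2\bigl(e^{-c_1pr}+e^{-c_1p(\dist(x,B)+\dist(y,B))}\bigr).
\]
Summing over $x$ and $y$ yields $\ee(R^2)\le C(pL)^{-d}+C(pL)^{-2}$, where the second term is absent if $B=\emptyset$. Since $R^2\le1$, the second claim follows.

For (c), let $f:=\avg{\sigma_x}$ with $x\in V^\circ$. The operator $P$ is positive semidefinite and fixes constants, so
\[
\ee\tau_x=\ee(fPf)\ge(\ee f)^2=\Phi_\mu(\{x\})^2.
\]
The box of radius $L$ around $x$ contains $V$, so monotonicity in the boundary gives $\Phi_\mu(\{x\})\ge\vartheta_L(\mu)$. Finally, $\inf_r\vartheta_r(\mu)=\lim_r\vartheta_r(\mu)>0$ because $\mu>\mu_N$.
\end{proof}

\subsection{Proof of Theorem \ref{nearthm}}\label{nearpf}
Let $N:=L^d$. By Corollary~\ref{boxcor}(a), there is $b>0$ such that
\begin{equation}\label{allbeta}
\pp(|R|\ge\ep)\le2e^{-8bN}\quad\text{for every }\beta=\beta'.
\end{equation}
We will choose $\beta$ so that each near-ground state has Gibbs weight at least $e^{-3bN}$. For $0<\beta<\infty$, define
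\[
F(J):=\log\sum_\sigma e^{-\beta(H_J(\sigma)-\min H_J)}.
\]
The entropy of the Gibbs measure is $F+\beta\avg{H_J-\min H_J}$, which is at least $F$. A configuration is determined by one spin and the products $\sigma_i\sigma_j$ along a spanning tree. So the entropy is at most $\log2$ plus the sum of the entropies of these $N-1$ products.

For $e=\{i,j\}$ we have $\avg{\sigma_i\sigma_j}=\tanh(\beta J_e+y_e)$, where $y_e$ depends only on the other couplings. Let $h(x)$ be the entropy of a sign with mean $\tanh x$, and let $C_0:=\int_\R h<\infty$. The density of $J_e$ is bounded by one, so $\ee\,h(\beta J_e+y_e)\le C_0/\beta$. Hence
\[
\ee F\le\log2+\frac{C_0N}{\beta}.
\]
Take $\beta:=2C_0/b$ and $\eta:=b/\beta$. Then $\ee F\le bN$ for large $L$. The function $F$ is Lipschitz with constant $2\beta\sqrt{dN}$, so Gaussian concentration gives
\[
\pp(F(J)>2bN)\le e^{-b^2N/(8d\beta^2)}.
\]
The same holds for $J^p$, which has the law of $J$.

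Suppose that $F(J)$ and $F(J^p)$ are both at most $2bN$. Then each $\eta$-ground state has weight at least $e^{-\beta\eta N-2bN}=e^{-3bN}$ in its Gibbs measure. If some pair of them has overlap at least $\ep$ in absolute value, it follows that
\[
\pp(|R|\ge\ep\mid J,J^p)\ge e^{-6bN}.
\]
By \eqref{allbeta} and Markov's inequality, this event has probability at most $2e^{-2bN}$. This proves the first assertion. If $\mu<\mu_{\exp}$, then by Corollary~\ref{boxcor}(b) we may take $b$ proportional to $p^d$, and $\eta=b^2/(2C_0)$ is proportional to $p^{2d}$. \qed

\begin{proof}[Proof of Corollary \ref{allcor}]
There are at most $4^{2dL^{d-1}}$ pairs $(\gamma,\gamma')$, and for each of them the two ground states are almost surely unique. Part (a) follows from Corollary~\ref{boxcor}(a),(b) and a union bound.

For (b), let $\sigma$ be a ground state of $J$ on $\Z^d$ and let $\Lambda:=\{-n,\ldots,n\}^d$. Replacing $\sigma$ in $\Lambda$ by a free boundary ground state cannot lower the energy. So the free boundary energy of $\sigma|_\Lambda$ exceeds the minimum by at most $2\sum|J_e|$, where the sum is over the edges leaving $\Lambda$. Almost surely this sum is $O(n^{d-1}\log n)$, and it does not depend on $\sigma$. The same applies to $J^p$. Now use Theorem~\ref{nearthm} and the Borel--Cantelli lemma for each rational $\ep>0$.
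\end{proof}

\subsection{Proof of Theorem \ref{mixedthm}}\label{mixedpf}
Here the signs $\zeta_e$ are uniform, so $\chi_S(\zeta)=\prod_{e\in S}\zeta_e$. Let $\zeta^{(e)}$ denote $\zeta$ with the sign at $e$ flipped. For matrices, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and Fourier coefficients are taken entrywise.

\begin{lmm}\label{explorelmm}
Let $\Psi(\zeta)$ be a symmetric $V\times V$ matrix for each $\zeta\in\{-1,1\}^E$. Suppose that for all $\zeta$, $\theta$, $x$, $y$ and $e$,
\[
\Psi_{xy}(\zeta^\theta)=\theta_x\theta_y\Psi_{xy}(\zeta),\qquad\Psi_{xx}(\zeta)=\frac1N,\qquad\|\Psi(\zeta)-\Psi(\zeta^{(e)})\|_2\le\ell.
\]
Then
\[
\ee\tr\Psi^3\le\frac1N\,\ee\tr\Psi^2+k\ell\sum_S(|S|+1)\|\hat\Psi(S)\|_2^2.
\]
\end{lmm}
\begin{proof}
On the Hilbert space $L^2(\{-1,1\}^E;\R^V)$, with inner product $(\cdot,\cdot)$, let $T$ be multiplication by $\Psi$ and let $X_e\varphi(\zeta):=\varphi(\zeta^{(e)})$. Both operators are self-adjoint, and $\|T-X_eTX_e\|\le\ell$. If $X_e\varphi_\pm=\pm\varphi_\pm$, then
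\begin{equation}\label{cross}
2(\varphi_+,T\varphi_-)=(\varphi_+,(T-X_eTX_e)\varphi_-)\le\ell\|\varphi_+\|\|\varphi_-\|.
\end{equation}

Fix $x$ and let $\psi$ be column $x$ of $\Psi$. By covariance, $\hat\Psi_{yx}(S)=0$ unless the set of odd degree vertices of the graph $(V,S)$ is $\{x\}\triangle\{y\}$. In that case the connected component of $x$ in $(V,S)$ determines $y$. Indeed, $y=x$ if $x$ has even degree. Otherwise $y$ is the only other odd vertex, and it lies in the component of $x$ because each component has an even number of odd vertices.

Consider a decision tree that finds this component by repeatedly asking whether $e\in S$, where $e$ is the first unexamined edge incident to the part found so far. On input $S$ it asks at most $k(|S|+1)$ questions. For each node $v$ of the tree, let
\[
\psi_v:=\sum_{S\text{ reaching }v}\hat\psi(S)\chi_S.
\]
If $v$ asks about $e$ and has children $v_+$ (for $e\notin S$) and $v_-$ (for $e\in S$), then $\psi_v=\psi_{v_+}+\psi_{v_-}$ is an orthogonal decomposition with $X_e\psi_{v_\pm}=\pm\psi_{v_\pm}$. By \eqref{cross},
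\[
(\psi_v,T\psi_v)\le(\psi_{v_+},T\psi_{v_+})+(\psi_{v_-},T\psi_{v_-})+\ell\|\psi_v\|^2.
\]
If $v$ is a leaf, then at most one coordinate $y$ of $\psi_v$ is not identically zero. Since $\Psi_{yy}=1/N$, we have $(\psi_v,T\psi_v)=\|\psi_v\|^2/N$. Summing over the tree gives
\[
(\psi,T\psi)\le\frac{\|\psi\|^2}{N}+\ell\sum_{v\text{ internal}}\|\psi_v\|^2\le\frac{\|\psi\|^2}{N}+k\ell\sum_S(|S|+1)|\hat\psi(S)|^2.
\]
The lemma follows by summing over $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixedthm}]
For $w\in\R^E$, let
\[
\mathcal E(w,g):=\max_\sigma\Bigl(-H_w(\sigma)+\frac\kappa N\sum_{x,y}g_{xy}\sigma_x\sigma_y\Bigr).
\]
For almost every $g$, the maximizer $\sigma^*$ is unique up to sign. Let $M(w):=N^{-1}\ee_g(\sigma^*\sigma^{*\top})$. This matrix is positive semidefinite with diagonal entries $1/N$. It satisfies $M_{xy}(w^\theta)=\theta_x\theta_yM_{xy}(w)$, because $(\theta_x\theta_yg_{xy})$ has the law of $g$. Gaussian integration by parts gives
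\[
M_{xy}(w)=\kappa^{-1}\ee_g\bigl[g_{xy}\,\mathcal E(w,g)\bigr].
\]
Flipping the sign of $w_e$ changes $\mathcal E$ by at most $2|w_e|$. The $g_{xy}$ are orthonormal, so by Bessel's inequality this changes $M$ by at most $2|w_e|/\kappa$ in Hilbert--Schmidt norm.

Let $\Sigma(J):=N^{-1}\sigma\sigma^\top$, where $\sigma$ is a ground state of $H_J$. Then $\ee(R^2)=\ee\tr(\Sigma\,PM)$, with $P$ acting entrywise. Since $\tr\Sigma^2=1$, the Cauchy--Schwarz inequality and \eqref{order} give
\begin{equation}\label{rq}
(\ee R^2)^2\le\ee\tr(M\,QM)=\ee q,\qquad q:=\sum_S(1-p)^{|S|}\|\hat M(S)\|_2^2.
\end{equation}
As before, the coefficients are taken in the signs $\zeta$ of the couplings, with their absolute values fixed.

Keep these absolute values fixed, and put $\Psi:=\sum_S(1-p)^{|S|/2}\hat M(S)\chi_S$. This is the average of $M$ after the couplings are multiplied by independent signs of mean $\sqrt{1-p}$. So $\Psi$ is positive semidefinite with trace one, and it satisfies the hypotheses of Lemma~\ref{explorelmm} with $\ell=2\max_e|J_e|/\kappa$.

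We have $q=\ee_\zeta\tr\Psi^2\le1$ and $(\tr\Psi^2)^2\le\tr\Psi\,\tr\Psi^3=\tr\Psi^3$. Also $\sum_S\|\hat M(S)\|_2^2\le1$, and $(n+1)(1-p)^n\le\sum_{j\le n}(1-p)^j\le1/p$ for all $n\geq 0$. Lemma~\ref{explorelmm} therefore yields
\[
q^2\le\ee_\zeta\tr\Psi^3\le\frac1N+\frac{2k\max_e|J_e|}{p\kappa}.
\]
Take expectations and use $\ee\max_e|J_e|\le\sqrt{2\log(2|E|)}$. By \eqref{rq}, $(\ee R^2)^4\le\ee(q^2)$, and the theorem follows.
\end{proof}

\end{document}
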